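\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\rd}{\partial}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\btb}{\bar{\boldsymbol{t}}}
\newcommand{\bszero}{\boldsymbol{0}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Classification of integrable melting crystal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
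Takasaki proved that the modified melting crystal model, deformed by external potentials, gives a tau function of the Ablowitz-Ladik reduction of the 2D Toda hierarchy. This paper determines all nowhere vanishing weights on partitions that can be deformed into 2D Toda tau functions, in the presence of an arbitrary static potential, by potentials depending on the contents and the volume of the partition. No product form of the weight is assumed. Up to a content product, such a weight splits into two factors. Each factor is either the Vandermonde product of an arbitrary sequence, or an elliptic hook product times a sigma function of the volume. The Ablowitz-Ladik reduction selects exactly the pairs of Vandermonde products of reciprocal sequences. A pair of elliptic factors with the same curve and step gives a solution of the elliptic Ruijsenaars-Toda lattice. As a consequence, all integrable hook weights are listed.
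\end{abstract}

\begin{flushleft}
2020 Mathematics Subject Classification: 37K10, 05A17, 33E05, 82B20\\
Key words: melting crystal, hook formula, Toda hierarchy, Ablowitz-Ladik hierarchy, elliptic Ruijsenaars-Toda lattice, elliptic divisibility sequence
\end{flushleft}

\section{Introduction}

This paper takes up the work of Nakatsu and Takasaki \cite{NT} and Takasaki \cite{T13} on integrable structures in melting crystal models. The partition functions of these models are sums over partitions $\lambda$. In the modified model, which comes from the resolved conifold, the weight is the hook product
\begin{equation}
  s_\lambda(q^{-\rho})s_{{}^{\mathrm t}\lambda}(q^{-\rho})
  =\prod_{\square\in\lambda}\bigl(q^{h(\square)/2}-q^{-h(\square)/2}\bigr)^{-2}.
\label{old-weight}
\end{equation}
The main theorem of \cite{T13} says that two series of external potentials deform this sum into a tau function of the 2D Toda hierarchy \cite{UT}, and that the solution lies in the Ablowitz-Ladik (or relativistic Toda) reduction of Brini, Carlet and Rossi \cite{BCR}. Theorems of the same kind are known for a model with two $q$-parameters \cite{T09}, for generalized conifolds \cite{T14} and for orbifold models \cite{T15}. They lead to bigraded Toda hierarchies and to the rational reductions of \cite{BCRR}. In all these cases the weight is built from special values of Schur functions.

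We ask which weights have such a deformation at all. We allow any nowhere vanishing weight, and any potential that is a sum of a function of the contents over the cells, plus a function of the volume $|\lambda|$. The tau function property is required to persist when a static potential is added (Definition \ref{def}). Our main result, Theorem \ref{thm-main}, says that the weights in question are exactly the products of a constant, a content product and two factors, each of one of the forms
\begin{equation}
  \prod_{x>y}(q_x-q_y)^{d(x)d(y)}
  \qquad\text{or}\qquad
  \frac{\sigma(u+\hbar|\lambda|)}{\prod_{\square\in\lambda}\sigma(\hbar h(\square))}.
\label{two-factors}
\end{equation}
Here $d$ records the particles and holes of $\lambda$, the $q_x$ ($x\in\ZZ$) are distinct numbers, and $\sigma$ is a Weierstrass sigma function, possibly degenerate. The weight (\ref{old-weight}) comes from the sequences $q^x$ and $q^{-x}$. Elliptic hook products are familiar from six-dimensional gauge theory \cite{HIV}. Neither the elliptic curve nor the hook product is part of our hypothesis: both are forced by the Toda equation.

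We also extend the statement of \cite{T13} on the Lax operators. Any pair of reciprocal sequences gives a solution of the Ablowitz-Ladik hierarchy (Theorem \ref{thm-AL}). No other weights do, whatever the dependence on the times may be (Theorem \ref{thm-ALconverse}). For two elliptic factors with the same $\sigma$ and $\hbar$, the linear problem of the Ablowitz-Ladik hierarchy is replaced by one with theta function coefficients. An average of the $\wp$-function over the crystal then solves the elliptic Ruijsenaars-Toda lattice \cite{AS} (Theorem \ref{thm-ell}).

Several ingredients come from elsewhere. Sums like the one in \cite{T13} are known to be discrete Coulomb gases \cite{Eynard}, and the relation of such gases to the relativistic Toda hierarchy goes back to \cite{KMZ}. The work closest to our existence theorem is that of Bertola \cite{Bertola}, who attached tau functions to finitely many particles on a Riemann surface. Section 3 is a version of that construction for a Dirac sea. Three-term recurrences with elliptic coefficients occur in the rank two theory of Krichever and Novikov \cite{KN}. The passage from zeros of tau functions to elliptic lattices is due to Krichever \cite{Krichever} and Zabrodin and Zotov \cite{ZZ}; see \cite{MZ} for the case of two zeros. The classification uses Ward's theorem on elliptic divisibility sequences \cite{Ward} and the sigma function solution of Somos recurrences \cite{Hone}, and we prove the versions that we need.

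Section 2 sets up the models. Section 3 shows that their partition functions are tau functions, with a residue calculation in place of the shift symmetries of \cite{NT,T13}. Section 4 treats the reductions. The converse statements are proved in Section 5. All partition functions are formal power series, and convergence is not discussed.

\section{Melting crystal models}

\subsection{Previous model}

A partition $\lambda$ and an integer $s$ are encoded by the Maya diagram $S=\{\lambda_i+s-i+1\mid i\ge1\}\subset\ZZ$. Let $\calM_s$ be the set of these diagrams of charge $s$. We identify $\calM_0$ with the set of partitions, and write $S+x$ and $S-x$ for the diagrams with a site $x$ added or removed. The function $d_S=1_S-1_{\ZZ_{\le0}}$ has finite support, and
\[
  \sum_x d_S(x)=s,\qquad n(S):=\sum_x x\,d_S(x)=|\lambda|+\frac{s(s+1)}2 .
\]
For $r:\ZZ\to\CC^*$ we put $r^S=\prod_xr_x^{d_S(x)}$. On $\calM_0$ the functions $r^S$ are precisely the content products, a cell of content $x$ contributing $r_{x+1}/r_x$.

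In this notation the partition function of \cite{T13} is the sum over $\calM_s$ of (\ref{old-weight}) times $Q^{n(S)}e^{\Phi_S}$, where $0<|q|<1$ and
\begin{equation}
  \Phi_S=\sum_xd_S(x)\sum_{k\ge1}(t_kq^{kx}+\bar t_kq^{-kx}).
\label{Phi}
\end{equation}

\subsection{General models}

A \emph{model} is a family of power series $A_S\in\CC[[\bst,\btb]]$ with $A_S(\bszero,\bszero)\ne0$, indexed by the diagrams of all charges. Its partition function in a static potential $r:\ZZ\to\CC^*$ is the power series
\begin{equation}
  \tau_s(\bst,\btb)=\sum_{S\in\calM_s}Q^{n(S)}r^SA_S(\bst,\btb).
\label{tau}
\end{equation}
Put $\xi(\bst,z)=\sum_kt_kz^k$ and $[z]=(z,z^2/2,\ldots)$, and let $\Res$ denote the coefficient of $z^{-1}$. Tau functions of the 2D Toda hierarchy are the solutions of the bilinear identity \cite{UT}
\begin{equation}
\begin{aligned}
 &\Res z^{s'-s}e^{\xi(\bst'-\bst,z)}\tau_{s'}(\bst'-[z^{-1}],\btb')\,\tau_s(\bst+[z^{-1}],\btb)\\
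 &\quad=\Res z^{s-s'-2}e^{\xi(\btb-\btb',z)}\tau_{s'+1}(\bst',\btb'+[z^{-1}])\,\tau_{s-1}(\bst,\btb-[z^{-1}]).
\end{aligned}
\label{bilinear}
\end{equation}
We have reversed the usual sign of $\btb$. With $\rd=\rd/\rd t_1$ and $\bar\rd=\rd/\rd\bar t_1$, the lowest equation is
\begin{equation}
  \tau_s\,\rd\bar\rd\tau_s-\rd\tau_s\,\bar\rd\tau_s=\tau_{s+1}\tau_{s-1}.
\label{Toda}
\end{equation}

\begin{definition}\label{def}
A model is \emph{integrable} if (\ref{tau}) satisfies (\ref{bilinear}) for every $r$. It is \emph{deformed by external potentials} if there are $V_s(x),U_s(n)\in\CC[[\bst,\btb]]$ such that
\begin{equation}
  A_S(\bst,\btb)=A_S(\bszero,\bszero)\exp\Bigl(\sum_xd_S(x)V_s(x)+U_s(n(S))\Bigr),\qquad S\in\calM_s .
\label{potentials}
\end{equation}
A function $W:\calM_0\to\CC^*$ is an \emph{integrable weight} if $W_S=A_S(\bszero,\bszero)$ for a model with both properties.
\end{definition}

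\begin{remark}
For the potentials (\ref{Phi}), the static potential adds nothing to (\ref{Toda}). Indeed the exponentials $e^{\Phi_S+\Phi_{S'}}$ with different $d_S+d_{S'}$ are linearly independent, so the equation for one $r$ implies it for all $r$. Some condition like (\ref{potentials}) is needed to make the question meaningful. Without it, a shift of the times in the tau functions of \cite{OS} would admit any product of two generic values of $s_\lambda$.
\end{remark}

\subsection{Rational and elliptic factors}

For a nowhere vanishing kernel $E(x,y)$, defined for integers $x>y$, put
\[
  \Delta_S[E]=\prod_{x>y}E(x,y)^{d_S(x)d_S(y)} .
\]
For $x>y$ outside a diagram $C$ we have
\begin{equation}
  \Delta_C\,\Delta_{C+x+y}=E(x,y)\,\Delta_{C+x}\,\Delta_{C+y}.
\label{Delta-rel}
\end{equation}
Translation invariant kernels give hook products.

\begin{lemma}\label{lem-hook}
If $E(x,y)=\varphi(x-y)$, then $\Delta_S[E]=m^S/\prod_{\square\in\lambda}\varphi(h(\square))$. Here $m_x=\varphi(1)\cdots\varphi(x-1)$ for $x>0$, and $m_x^{-1}=\varphi(1)\cdots\varphi(-x)$ for $x\le0$.
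\end{lemma}

\begin{proof}
The cells of $\lambda$ correspond to the pairs $x>y$ with $x\in S$, $y\notin S$, and the hook length is $x-y$. For $x>y$,
\[
  1_S(x)(1-1_S(y))=d_S(x)1_{y>0}-1_{x\le0}\,d_S(y)-d_S(x)d_S(y).
\]
Raise $\varphi(x-y)$ to this power and take the product.
\end{proof}

A \emph{rational factor} is attached to distinct numbers $q_x$, $x\in\ZZ$:
\begin{equation}
  a_S(\bst)=\Delta_S[q_x-q_y]\exp\Bigl(\sum_xd_S(x)\xi(\bst,q_x)\Bigr).
\label{rational}
\end{equation}

Next let $\sigma,\zeta,\wp$ be the Weierstrass functions with arbitrary invariants $g_2,g_3\in\CC$, and let $\Gamma$ be the set of zeros of $\sigma$. In the degenerate case $g_2^3=27g_3^2$, $\sigma$ is a Gaussian multiple of a hyperbolic sine, or is linear. We shall use the classical formulae
\begin{equation}
  \frac{\sigma(a+b)\sigma(a-b)}{\sigma(a)^2\sigma(b)^2}=\wp(b)-\wp(a),\qquad
  \frac{\sigma(2a)}{\sigma(a)^4}=-\wp'(a).
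\label{Weierstrass}
\end{equation}
Define $\beta_{jk}=\beta_{kj}$, $\Omega$ and $F$ by
\begin{gather*}
  \log\frac{\sigma(a-b)}{a-b}=\sum_{j,k\ge0}\beta_{jk}a^jb^k,\qquad
  \Omega(\bst,a)=\sum_{k\ge1}t_k\frac{(-1)^{k-1}\zeta^{(k-1)}(a)}{(k-1)!},\\
  F(s,\bst)=\frac12\sum_{j,k\ge1}\beta_{jk}\,jt_j\,kt_k+s\sum_{k\ge1}\beta_{0k}\,kt_k .
\end{gather*}
Choose $\hbar,P,u\in\CC$ with $x\hbar\notin\Gamma$ for all integers $x\ne0$, and $P-x\hbar\notin\Gamma$ for all integers $x$. The \emph{elliptic factor} is
\begin{equation}
\begin{gathered}
  a_S(\bst)=e^{F(s,\bst)}\,\sigma(\alpha_S)\,\Delta_S[\sigma((x-y)\hbar)]
  \prod_x\left(\frac{e^{\Omega(\bst,P-x\hbar)}}{\sigma(P-x\hbar)^{s}}\right)^{d_S(x)},\\
  \alpha_S=u+\hbar\,n(S)-sP+t_1,\qquad S\in\calM_s .
\end{gathered}
\label{elliptic}
\end{equation}

Let $a_S$ and $\bar a_S$ be two factors of either kind with unrelated data; the data of the second one carry bars. If their constant terms do not vanish, then
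\begin{equation}
  A_S(\bst,\btb)=a_S(\bst)\,\bar a_S(\btb)
\label{product}
\end{equation}
is a model deformed by external potentials. By Lemma \ref{lem-hook}, $a_S(\bszero)$ is given on $\calM_0$ by (\ref{two-factors}), up to a content product.

\section{Partition functions as tau functions}

\subsection{Insertion of a particle or a hole}

Each factor lives on a curve with a coordinate $w$, a marked point $z=\infty$, and a point $w_x$ for each site $x$. For a rational factor put
\[
  w=z,\quad w_x=q_x,\quad e(\bst,w)=e^{\xi(\bst,w)},\quad I^\pm_S(w)=\prod_y(w-q_y)^{\pm d_S(y)} .
\]
For an elliptic factor put $w=P-z^{-1}$, $w_x=x\hbar$ and
\begin{gather*}
  e(\bst,w)=\exp\Bigl(\Omega(\bst,P-w)+\sum_k\beta_{0k}kt_k\Bigr),\\
  I_S^\pm(w)=\sigma(P-w)^{\mp s-1}\,\frac{\sigma(\alpha_S\pm(w-P))}{\sigma(\alpha_S)}
  \prod_y\left(\frac{\sigma(w-y\hbar)}{\sigma(P-y\hbar)}\right)^{\pm d_S(y)} .
\end{gather*}
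Only the products $a_SI_S^\pm$ will occur, and these are defined for every $u$. Statements about the dependence on $w$ always refer to the coefficients of the expansion in $Q$ and the times. Let $[I_S^\pm]_x$ be the coefficient of $(w-w_x)^{\pm d_S(x)}$ in the expansion at $w_x$, which contains no lower powers. Put $\epsilon_{S,x}=(-1)^{\sum_{y>x}d_S(y)}$.

\begin{lemma}\label{lem-insert}
Let $S\in\calM_s$, and read $(dw/dz)^{1/2}$ as $1$ in the rational case and $z^{-1}$ in the elliptic case. Then
\begin{equation}
  z^{\pm s}e^{\pm\xi(\bst,z)}a_S(\bst\mp[z^{-1}])=(dw/dz)^{1/2}\,e(\bst,w)^{\pm1}a_S(\bst)I_S^\pm(w),
\label{Miwa}
\end{equation}
and for $x\notin S$,
\begin{equation}
  e(\bst,w_x)\,a_S\,[I_S^+]_x=\epsilon_{S,x}\,a_{S+x},\qquad
  e(\bst,w_x)^{-1}a_{S+x}\,[I^-_{S+x}]_x=\epsilon_{S,x}\,a_S .
\label{leading}
\end{equation}
\end{lemma}

\begin{proof}
In the rational case (\ref{Miwa}) is immediate. In the elliptic case put $\omega=z^{-1}=P-w$. Taylor's formula gives $e^{-\Omega([\omega],a)}=\sigma(a-\omega)/\sigma(a)$. Comparing this with the definition of $\beta_{jk}$, we find
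\[
  \log e(\bst,w)=\xi(\bst,z)-\sum_{j,k\ge1}\beta_{jk}\,\omega^jkt_k .
\]
Moreover $\sum_{k\ge1}\beta_{0k}\omega^k=\log(\sigma(\omega)/\omega)$ and $\sum_{j,k\ge1}\beta_{jk}\omega^{j+k}=-2\log(\sigma(\omega)/\omega)$, so that
\[
  F(s,\bst\mp[\omega])-F(s,\bst)=\mp\sum_{j,k\ge1}\beta_{jk}\,\omega^jkt_k+(\mp s-1)\log\frac{\sigma(\omega)}\omega .
\]
Substitution in (\ref{elliptic}) gives (\ref{Miwa}).

Both kernels are antisymmetric, so $\Delta_{S+x}/\Delta_S=\epsilon_{S,x}\prod_{y\ne x}E(x,y)^{d_S(y)}$. Together with $\alpha_{S+x}=\alpha_S+x\hbar-P$ and $F(s+1,\bst)-F(s,\bst)=\sum_k\beta_{0k}kt_k$, this gives the first formula of (\ref{leading}). The second follows because $[I_S^+]_x[I^-_{S+x}]_x=1$.
\end{proof}

\subsection{Bilinear identity}

\begin{lemma}\label{lem-exchange}
For $S'\in\calM_{s'}$ and $S\in\calM_s$,
\begin{equation}
\begin{aligned}
  &\Res z^{s'-s}e^{\xi(\bst'-\bst,z)}a_{S'}(\bst'-[z^{-1}])\,a_S(\bst+[z^{-1}])\\
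  &\qquad=\sum_{x\in S\setminus S'}\epsilon_{S',x}\epsilon_{S,x}\,a_{S'+x}(\bst')\,a_{S-x}(\bst).
\end{aligned}
\label{exchange}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Miwa}), the left hand side is minus the residue at the marked point of the differential
\[
  e(\bst'-\bst,w)\,(a_{S'}I^+_{S'})(\bst',w)\,(a_SI^-_S)(\bst,w)\,dw .
\]
In the rational case this is a rational differential.

In the elliptic case we may assume that $\Gamma$ is a lattice, since both sides of (\ref{exchange}) are continuous in $g_2,g_3$. The exponents of the sigma functions of $w$ add up to zero. The sum of their zeros minus the sum of their poles is
\[
  (s-s'-2)P+\hbar\,(n(S')-n(S))+(P-\alpha_{S'}(\bst'))+(P+\alpha_S(\bst))=t_1-t_1' .
\]
Their multipliers under $\Gamma$ therefore cancel those of $e^{(t_1'-t_1)\zeta(P-w)}$, and the differential is defined on $\CC/\Gamma$.

In both cases the remaining poles are simple and lie at $w_x$, $x\in S\setminus S'$. Their residues are given by (\ref{leading}), and the residue theorem gives (\ref{exchange}).
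\end{proof}

Now substitute (\ref{product}) in (\ref{tau}). By Lemma \ref{lem-exchange}, the left hand side of (\ref{bilinear}) equals
\[
  \sum_{S',S}\ \sum_{x\in S\setminus S'}\epsilon_{S',x}\epsilon_{S,x}\,Q^{n(S')+n(S)}r^{S'}r^S\,
  a_{S'+x}(\bst')a_{S-x}(\bst)\,\bar a_{S'}(\btb')\bar a_S(\btb).
\]
On the right hand side, apply the lemma to $\bar a$ and to a pair $(T,T')\in\calM_{s-1}\times\calM_{s'+1}$. This gives a sum over $T,T'$ and $x\in T'\setminus T$. The substitution $T=S-x$, $T'=S'+x$ changes neither the sign nor the monomial in $Q$ and $r$, and identifies the two sums. We have proved the following.

\begin{theorem}\label{thm-tau}
For any two rational or elliptic factors and any $r$, the series
\[
  \tau_s=\sum_{S\in\calM_s}Q^{n(S)}r^Sa_S(\bst)\bar a_S(\btb)
\]
satisfies the bilinear identity (\ref{bilinear}) of the 2D Toda hierarchy.
\end{theorem}

\section{Relation to Ablowitz-Ladik hierarchy and its elliptic analogue}

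\subsection{Wave functions}

The wave functions
\[
  \Psi_s=z^se^{\xi(\bst,z)}\frac{\tau_s(\bst-[z^{-1}],\btb)}{\tau_s(\bst,\btb)},\qquad
  \bar\Psi_s=z^se^{-\xi(\btb,z^{-1})}\frac{\tau_{s+1}(\bst,\btb+[z])}{\tau_s(\bst,\btb)}
\]
determine the Lax operators by $L\Psi=z\Psi$ and $\bar L\bar\Psi=z\bar\Psi$. The Ablowitz-Ladik reduction \cite{BCR,T13} is the condition
\begin{equation}
  L=(1-ce^{-\rd_s})^{-1}(e^{\rd_s}-b),\qquad \bar L^{-1}=(e^{\rd_s}-b)^{-1}(1-ce^{-\rd_s}),
\label{AL}
\end{equation}
where the first inverse is expanded in $e^{-\rd_s}$ and the second in $e^{\rd_s}$. The coefficients $b_s,c_s$ lie in $\CC[[\bst,\btb]]((Q))$, and $b_s$ is invertible. An equivalent condition is
\begin{equation}
  f_{s+1}-b_sf_s=z(f_s-c_sf_{s-1})\qquad\text{for } f=\Psi,\ \bar\Psi .
\label{pencil}
\end{equation}

We consider two cases in which both factors live on the same curve.
\begin{itemize}
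\item In the \emph{rational model} both factors are rational and $\bar q_x=q_x^{-1}$. We put $\bar w=w^{-1}$.
\item In the \emph{elliptic model} both factors are elliptic, with the same lattice $\Gamma$ and the same $\hbar$. The constants $u,\bar u$ are generic. We put $\bar w=w$.
\end{itemize}
Write $T_S=Q^{n(S)}r^Sa_S\bar a_S$ and
\[
  \psi_s(w)=\sum_{S\in\calM_s}T_SI_S^+(w),\qquad
  \bar\psi_s(w)=\sum_{S\in\calM_{s+1}}T_S\bar I_S^-(\bar w).
\]
By (\ref{Miwa}), $\tau_s\Psi_s$ and $\tau_s\bar\Psi_s$ are the expansions of $\psi_s$ and $\bar\psi_s$ at the respective marked points, up to factors independent of $s$. Put $C_{s,s'}=\psi_s\bar\psi_{s'}-\psi_{s'}\bar\psi_s$. Expanding a determinant with two equal columns gives
\begin{equation}
  C_{s-1,s}f_{s+1}-C_{s-1,s+1}f_s+C_{s,s+1}f_{s-1}=0\qquad\text{for } f=\psi,\ \bar\psi .
\label{Casorati}
\end{equation}

\begin{lemma}\label{lem-Casorati}
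$C_{s,s'}$ has no pole at the points $w_x$. The term of lowest order in $Q$ of $C_{s,s+1}$ is $-T_S^2I_S^+\bar I_S^-$ with $S=\ZZ_{\le s+1}$.
\end{lemma}

\begin{proof}
Put $\delta=1_{x\le0}$. At $w_x$ the orders of $\psi_s$ and $\bar\psi_s$ are at least $-\delta$ and $\delta-1$. The coefficient of order $-\delta$ in $\psi_s$ comes from the diagrams without $x$. The coefficient of order $\delta-1$ in $\bar\psi_s$ comes from those with $x$. By (\ref{leading}), each of them is the product of
\[
  \sum_{S\in\calM_s,\ x\notin S}\epsilon_{S,x}\,Q^{n(S)}r^Sa_{S+x}\bar a_S
\]
and a factor independent of $s$. Hence the possible simple pole of $C_{s,s'}$ has residue zero. For the second claim, note that the order of $\psi_s\bar\psi_{s+1}$ in $Q$ exceeds that of $\psi_{s+1}\bar\psi_s$ by one.
\end{proof}

\subsection{Rational model}

Here $w=z$. At $z=\infty$ we have $\psi_s=O(z^s)$ and $\bar\psi_s=O(1)$. At $z=0$ we have $\psi_s=O(1)$ and $\bar\psi_s=O(z^{s+1})$. Lemma \ref{lem-Casorati} therefore gives
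\[
  C_{s,s+1}=\theta_sz^{s+1},\qquad C_{s-1,s+1}=z^s\tilde\theta_s(z),
\]
where $\theta_s$ is invertible and independent of $z$, and $\tilde\theta_s$ is a polynomial of degree at most one. After division by $z^s\theta_{s-1}\tau_{s+1}$, (\ref{Casorati}) becomes
\[
  f_{s+1}-(b_s+b_s'z)f_s+zc_sf_{s-1}=0\qquad\text{for } f=\Psi,\ \bar\Psi,
\]
with $c_s$ invertible. The leading term of $\Psi$ gives $b_s'=1$. That of $\bar\Psi$ gives $b_s\tau_{s+1}\tau_{s-1}=c_s\tau_s^2$, so $b_s$ is invertible. This is (\ref{pencil}).

\begin{theorem}\label{thm-AL}
For any distinct nonzero numbers $q_x$ and any $r$, the partition function of the rational model is a tau function of the Ablowitz-Ladik hierarchy.
\end{theorem}

\begin{remark}
Take $q_x=q^x$. Lemma \ref{lem-hook} applies to the product of the two kernels, with $\varphi(h)=-(q^{h/2}-q^{-h/2})^2$. For $r_x=(-1)^xq^{(l-1)x(x-1)/2}/m_x$ we obtain
\[
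  \tau_s=(-1)^{s(s+1)/2}q^{(l-1)(s^3-s)/6}\sum_{S\in\calM_s}
  s_\lambda(q^{-\rho})^2q^{l\kappa(\lambda)/2+(l-1)s|\lambda|}\,Q^{n(S)}e^{\Phi_S},
\]
where $\kappa(\lambda)$ is twice the total content. The case $l=1$ is the main theorem of \cite{T13}. The signs there are accounted for by the reversal of $\btb$ and by the symmetry $t_k\to(-1)^kt_k$, $\tau_s\to(-1)^{s(s+1)/2}\tau_s$ of (\ref{bilinear}). The other values of $l$ give the sums attached in \cite{T13} to the local geometries $\calO(-l)\oplus\calO(l-2)\to\CC\PP^1$, with $Q$ rescaled by $q^{(l-1)s}$.
\end{remark}

\subsection{Elliptic model}

Put $\eta=(P-\bar P)/2$, $\mu_S=(\alpha_S+\bar\alpha_S)/2$ and $T_S^\circ=T_S/(\sigma(\alpha_S)\sigma(\bar\alpha_S))$. Define $\gamma_s\in\CC[[Q,\bst,\btb]]$ by
\begin{equation}
  \wp(\gamma_s)=\frac{\sum_{S\in\calM_s}T^\circ_S\,\sigma(\mu_S)^2\,\wp(\mu_S)}{\sum_{S\in\calM_s}T^\circ_S\,\sigma(\mu_S)^2},
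\label{gamma}
\end{equation}
its constant term being that of $\mu_S$ for $S=\ZZ_{\le s}$. The constant terms of $\gamma_{s+1}-\gamma_s\pm\eta$ are $(s+1)\hbar-\bar P$ and $(s+1)\hbar-P$, which lie outside $\Gamma$. The same is true of the constant terms of $2\gamma_s$ and $\gamma_{s+1}+\gamma_s\pm\eta$ when $u+\bar u$ avoids a countable set, as we assume. In particular (\ref{gamma}) determines $\gamma_s$.

\begin{theorem}\label{thm-ell}
The elliptic model has the following properties for every $r$.
\begin{itemize}
\item[\rm(i)] There are theta functions $\theta_s\ne0$ of order two and $\tilde\theta_s$ of order three such that both $f=\psi$ and $f=\bar\psi$ satisfy
\[
  \sigma(P-w)\theta_{s-1}(w)f_{s+1}-\tilde\theta_s(w)f_s+\sigma(\bar P-w)\theta_s(w)f_{s-1}=0 .
\]
\item[\rm(ii)] Let the dot denote either $-2\rd$ or $2\bar\rd$. Then
\begin{equation}
\begin{aligned}
  \frac{\ddot\gamma_s}{\dot\gamma_s^2-1}=-2\zeta(2\gamma_s)+\frac12\sum_{j,\varepsilon=\pm1}(1+\varepsilon\dot\gamma_{s+j})
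  \bigl(&\zeta(\gamma_s-\varepsilon\gamma_{s+j}-j\eta)\\[-2ex]
  &+\zeta(\gamma_s+\varepsilon\gamma_{s+j}+j\eta)\bigr).
\end{aligned}
\label{ERT}
\end{equation}
\end{itemize}
\end{theorem}

Equation (\ref{ERT}) is the elliptic Ruijsenaars-Toda lattice \cite[eq.~(38)]{AS}. For $P=\bar P$ it is Krichever's elliptic Toda lattice \cite{Krichever}.

\begin{proof}
(i) The exponents of the sigma functions of $w$ in $I_S^+$ add up to zero, and the sum of the zeros minus the sum of the poles is $-u-t_1$. Thus $\psi_s$ has multipliers under $\Gamma$ that are independent of $w$ and $s$. The same holds for $\bar\psi_s$. By Lemma \ref{lem-Casorati},
\[
  C_{s,s+1}=\frac{\sigma(\bar P-w)^{s}}{\sigma(P-w)^{s+2}}\,\theta_s(w),\qquad
  C_{s-1,s+1}=\frac{\sigma(\bar P-w)^{s-1}}{\sigma(P-w)^{s+2}}\,\tilde\theta_s(w)
\]
with entire $\theta_s\neq0$ and $\tilde\theta_s$. These are theta functions of the stated orders. Now use (\ref{Casorati}).

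(ii) Let $\tau_s(v)$ be the partition function with $(u,\bar u)$ replaced by $(u+v,\bar u-v)$. By Theorem \ref{thm-tau} it satisfies (\ref{Toda}) for all $v$. The quantity $v_s=(\bar\alpha_S-\alpha_S)/2$ is the same for all $S\in\calM_s$, and satisfies $v_{s+1}=v_s+\eta$ and $\dot v_s=1$. By (\ref{Weierstrass}) and (\ref{gamma}),
\begin{align*}
  \tau_s(v)&=-\sum_{S\in\calM_s}T_S^\circ\,\sigma(v-v_s+\mu_S)\,\sigma(v-v_s-\mu_S)\\
  &=N_s\,\sigma(v-v_s+\gamma_s)\,\sigma(v-v_s-\gamma_s),
\end{align*}
with $N_s$ invertible and independent of $v$.

At a zero $v=v_s+\delta\gamma_s$, $\delta=\pm1$, we have $\tau_{s+1}\tau_{s-1}\ne0$. Equation (\ref{Toda}) and its derivative at fixed $v$ then give $\dot\tau_s\ne0$ and
\[
  \frac{\ddot\tau_s}{\dot\tau_s}=\frac{\dot\tau_{s+1}}{\tau_{s+1}}+\frac{\dot\tau_{s-1}}{\tau_{s-1}}
\]
in the field of fractions of $\CC[[Q,\bst,\btb]]$. Inserting the product form, we find that
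\[
  \frac{\delta\ddot\gamma_s}{1+\delta\dot\gamma_s}-2(1-\delta\dot\gamma_s)\zeta(2\delta\gamma_s)
  +\sum_{j,\varepsilon=\pm1}(1+\varepsilon\dot\gamma_{s+j})\,\zeta(\delta\gamma_s-\varepsilon\gamma_{s+j}-j\eta)
\]
equals the logarithmic derivative of $N_{s+1}N_{s-1}/N_s^2$. The difference of the equations for $\delta=1$ and $\delta=-1$ is (\ref{ERT}).
\end{proof}

\section{Classification of integrable weights}

\subsection{Lowest terms of Toda equation}

Let $A_S$ be any integrable model. We set $t_k=\bar t_k=0$ for $k\ge2$, and put $\ell_S=\rd\log A_S$ and $\bar\ell_S=\bar\rd\log A_S$. Since $r$ is arbitrary, (\ref{Toda}) holds for the coefficient of each monomial in the $r_x$. The monomial $r^Sr^{S'}$ determines $S\cap S'$ and $S\cup S'$.

The coefficient of $(r^S)^2$ gives $\rd\bar\rd\log A_S=0$. Thus $\ell_S$ depends on $t_1$ only, and $\bar\ell_S$ on $\bar t_1$ only. For distinct $x,y\notin C$, the coefficient of $r^{C+x}r^{C+y}$ then gives
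\begin{equation}
  \frac{A_CA_{C+x+y}}{A_{C+x}A_{C+y}}=(\ell_{C+x}-\ell_{C+y})(\bar\ell_{C+x}-\bar\ell_{C+y}).
\label{two-point}
\end{equation}
Hence $\ell_{C+x}-\ell_{C+y}$ is invertible, and
\begin{equation}
  \rd\log(\ell_{C+x}-\ell_{C+y})=\ell_C+\ell_{C+x+y}-\ell_{C+x}-\ell_{C+y}.
\label{Darboux}
\end{equation}

These equations already yield the converse of Theorem \ref{thm-AL}. Condition (\ref{potentials}) is not needed here.

\begin{theorem}\label{thm-ALconverse}
Suppose that an integrable model satisfies (\ref{AL}) for every $r$. Then there are distinct nonzero numbers $q_x$, a constant $c$ and $\rho:\ZZ\to\CC^*$ such that, for the diagrams of all charges,
\[
  A_S(\bszero,\bszero)=c\,\rho^S\,\Delta_S[q_x-q_y]\,\Delta_S[q_x^{-1}-q_y^{-1}].
\]
\end{theorem}

\begin{proof}
Put $R_s=\tau_{s+1}\tau_{s-1}/\tau_s^2$. In (\ref{pencil}), take the coefficient of $z^s$ for $\Psi$, and those of $z^s$ and $z^{s+1}$ for $\bar\Psi$, after removing the exponential factors:
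\[
  \rd\log\frac{\tau_{s+1}}{\tau_s}=c_s-b_s,\qquad c_s=b_sR_s,\qquad
  b_s\,\bar\rd\log\frac{\tau_{s+1}}{\tau_s}=R_{s+1}-1 .
\]
Elimination of $b_s$ and $c_s$ gives
\begin{align*}
  &(\tau_s\rd\tau_{s+1}-\tau_{s+1}\rd\tau_s)(\tau_s\bar\rd\tau_{s+1}-\tau_{s+1}\bar\rd\tau_s)\\
  &\qquad=(\tau_s^2-\tau_{s+1}\tau_{s-1})(\tau_{s+1}^2-\tau_{s+2}\tau_s).
\end{align*}
Let $S\in\calM_s$ and $x\notin S$. Only the diagrams $S$ and $S+x$ contribute to the coefficient of $(r^Sr^{S+x})^2$, which gives $(\ell_{S+x}-\ell_S)(\bar\ell_{S+x}-\bar\ell_S)=1$. The two factors depend on different variables, so both are constant.

The left hand side of (\ref{Darboux}) therefore vanishes. Hence $q_x=\ell_{S+x}-\ell_S$ is independent of $S$, and the right hand side of (\ref{two-point}) is $(q_x-q_y)(q_x^{-1}-q_y^{-1})$. By (\ref{Delta-rel}), the quotient $f_S$ of $A_S(\bszero,\bszero)$ by the two $\Delta$'s satisfies $f_Cf_{C+x+y}=f_{C+x}f_{C+y}$. Thus $f_{S+x}/f_S$ depends on $x$ only.
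\end{proof}

\subsection{Factorization of weights}

Let $p:\calM_0\to\CC^*$. For $C\in\calM_{-2}$ and two disjoint pairs $\pi=(x,x')$, $\pi'=(y,y')$ of distinct sites outside $C$, the \emph{cross ratio} of $p$ is
\[
  \chi_p(C;\pi,\pi')=\frac{p_{C+x+y}\,p_{C+x'+y'}}{p_{C+x+y'}\,p_{C+x'+y}}=\chi_p(C;\pi',\pi).
\]
The same definition applies to functions on the $k$-element subsets of a set with at least $k+2$ elements. In particular it applies to kernels, regarded as functions on two-element subsets. By (\ref{Delta-rel}), $\Delta[E]$ has the cross ratios of $E$.

\begin{lemma}\label{lem-trivial}
If all cross ratios of $p$ equal $1$, then $p_S=c\rho^S$ for some $c$ and $\rho$. (For finite subsets, $\rho^S$ means $\prod_{x\in S}\rho_x$.)
\end{lemma}

\begin{proof}
The ratio $p_{D+x}/p_{D+x'}$ does not change when one element of $D$ is moved, so it is independent of $D$. It is a cocycle in $x,x'$, hence equals $\rho_x/\rho_{x'}$. Then $p_S/\rho^S$ is invariant under all moves.
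\end{proof}

We call $p:\calM_0\to\CC^*$ \emph{admissible} if its cross ratios depend on $C$ only through $n(C)$, and if the three-term Pl\"ucker relation
\begin{equation}
  p_{C+x_1+x_3}\,p_{C+x_2+x_4}=p_{C+x_1+x_2}\,p_{C+x_3+x_4}+p_{C+x_1+x_4}\,p_{C+x_2+x_3}
\label{Plucker}
\end{equation}
holds for all $x_1>x_2>x_3>x_4$ outside $C$. Both conditions involve only the cross ratios.

\begin{lemma}\label{lem-factor}
An integrable weight has the form $W_S=c\rho^Sp_S\bar p_S$ with admissible $p$ and $\bar p$.
\end{lemma}

\begin{proof}
Fix $M\ge1$ and $B=\ZZ_{<-M}$, and set $\bar t_1=0$. For $S\supset B$, let $\Wr_S$ be the Wronskian in $t_1$ of the series $A_{B+x}/A_B$, $x\in S\setminus B$, in increasing order of $x$. Jacobi's identity reads
\[
  \Wr_C\Wr_{C+x+y}=\Wr_{C+y}\,\rd\Wr_{C+x}-\Wr_{C+x}\,\rd\Wr_{C+y},\qquad x>y .
\]
By induction on $|S\setminus B|$ and (\ref{Darboux}), $\Wr_S$ is invertible and $\rd\log\Wr_S=\ell_S-\ell_B$. Consequently
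\[
  \Wr_C\Wr_{C+x+y}=\Wr_{C+x}\Wr_{C+y}\,(\ell_{C+x}-\ell_{C+y}),\qquad x>y.
\]
So the cross ratios at $C$ of the function $S\mapsto\Wr_S(0)$ are those of the kernel $E_C(x,y)=\ell_{C+x}(0)-\ell_{C+y}(0)$. They do not depend on $M$. By Lemma \ref{lem-trivial} we can multiply these functions successively by factors $c\rho^S$, so that the one for $M+1$ extends the one for $M$. This defines $p$ on $\calM_0$.

Relation (\ref{Plucker}) holds because $E_C$ is a difference. By (\ref{potentials}), $E_C(x,y)$ depends on $C$ only through $n(C)$. Thus $p$ is admissible. Define $\bar p$ from $\bar\ell$ in the same way. Then (\ref{two-point}) gives $\chi_W=\chi_p\chi_{\bar p}$, and Lemma \ref{lem-trivial} applies.
\end{proof}

\subsection{Identification of factors}

\begin{lemma}\label{lem-core}
Every admissible function equals $c\rho^Sp^0_S$, where either
\begin{equation}
  p_S^0=\Delta_S[q_x-q_y]\qquad\text{or}\qquad p^0_S=\sigma(u+\hbar|\lambda|)\,\Delta_S[\sigma((x-y)\hbar)] .
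\label{p0}
\end{equation}
\end{lemma}

\begin{proof}
In this proof ``for large $n$'' means for all $n$ above a bound that depends only on $p$ and on a \emph{lower} bound $-M$, $M\ge1$, for the sites involved. Given at most six sites, every large $n$ is the value $n(C)$ of a diagram of charge $-2$, and of one of charge $-3$, that misses them. Indeed, add to $\ZZ_{<-M}$ the $M$ or $M-1$ smallest permitted sites, and remove one suitably deep site. We write $\chi_p(n;\pi,\pi')$ for the cross ratios.

\medskip\noindent\textbf{First step: separation of the volume.}
If $\chi_p(n;(0,1),(2,3))$ is constant for large $n$, put $G=1$. Otherwise choose a nowhere vanishing sequence $G$ such that, for large $n$,
\[
  \chi_p(n;(0,1),(2,3))=g_{n+3},\qquad g_m:=\frac{G(m+1)G(m-1)}{G(m)^2}.
\]
Let $\chi$ denote the cross ratios of $p'_S=p_S/G(|\lambda|)$. Call $(\pi,\pi')$ \emph{flat} if $\chi(n;\pi,\pi')$ is constant for large $n$. By construction $((0,1),(2,3))$ is flat.

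For disjoint pairs $\pi$, $(y,y')$, $(z,z')$ and large $n$,
\[
  \frac{\chi(n+z;\pi,(y,y'))}{\chi(n+z';\pi,(y,y'))}=\frac{\chi(n+y;\pi,(z,z'))}{\chi(n+y';\pi,(z,z'))},
\]
because both sides are the same alternating product of eight values of $p'$ over a diagram of charge $-3$. Taking $z'=z+1$, we see that if $(\pi,(z,z+1))$ is flat, then so is $(\pi,\pi')$ for every $\pi'$ disjoint from $\pi$ and $(z,z+1)$.

Suppose that $\pi_1,\pi_2$ are pairs of adjacent sites and $(\pi_1,\pi_2)$ is flat. Two applications of the last statement show that every $(\pi,\pi')$ disjoint from $\pi_1$ and $\pi_2$ is flat. Apply this first to $(0,1),(2,3)$. It follows that any two of the six pairs $(4,5),(6,7),\ldots,(14,15)$ are flat. Any given $(\pi,\pi')$ misses two of these, and is therefore flat. The auxiliary sites are bounded, so the bound on $n$ has the required uniformity.

Let $Y$ be a finite interval and let $C\in\calM_{-2}$ miss $Y$, with $n(C)$ large. The kernel $p'_{C+x+y}$ on $Y$ has the stable values of $\chi$ as its cross ratios. By Lemma \ref{lem-trivial}, these kernels can be normalized so as to extend each other as $Y$ grows. We obtain a kernel $E$ on $\ZZ$ such that, for large $n$, $\chi_p(n;\cdot,\cdot)$ is the cross ratio of
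\begin{equation}
  E(x,y)\,G(n+x+y).
\label{EG}
\end{equation}
This remains true if $E$ is multiplied by $v_xv_y$, or if $E$ and $G(m)$ are multiplied by $e^{c(x-y)^2}$ and $e^{cm^2}$ respectively. We call these changes \emph{gauge transformations}.

\medskip\noindent\textbf{Second step: the kernel.}
Extend $E$ antisymmetrically to $\ZZ\times\ZZ$, and write $E_{ij}=E(x_i,x_j)$ and $G_{ij}=G(n+x_i+x_j)$. Then (\ref{Plucker}) gives, for large $n$,
\begin{equation}
  E_{12}E_{34}\,G_{12}G_{34}-E_{13}E_{24}\,G_{13}G_{24}+E_{14}E_{23}\,G_{14}G_{23}=0 .
\label{Riemann}
\end{equation}
The left hand side is alternating in $x_1,\ldots,x_4$, so this holds for arbitrary sites.

If $G=1$, then $E(x,y)E(1,0)=E(x,1)E(y,0)-E(x,0)E(y,1)$. Thus $E(x,y)$ is the determinant of two members of a sequence of pairwise independent vectors in $\CC^2$. In a generic basis this reads $E(x,y)=v_xv_y(q_x-q_y)$, and we go to the fourth step with the first function of (\ref{p0}).

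From now on $g_m$ is not eventually constant. Apply (\ref{Riemann}) to $(x+1,x,y+1,y)$ with $x\ge y+2$. It is a linear relation, with nonzero coefficients, among three sequences in $n$. The ratio of the last two is $g_{n+x+y+1}$, so the relation is unique up to a factor. The substitution $(x,y,n)\to(x+1,y+1,n-2)$ preserves the three sequences. Hence $\nu(x,y)=E(x+1,y+1)/E(x,y)$ satisfies
\[
  \nu(x+1,x)\,\nu(y+1,y)=\nu(x+1,y+1)\,\nu(x,y)=\nu(x+1,y)\,\nu(x,y+1).
\]
The second equality gives $\nu(x,y)=f(x)f'(y)$ for all $x>y$, with two sequences $f,f'$. The first then gives $f(x)/f'(x)=f(y+1)/f'(y+1)$ for $x\ge y+2$, so we may take $f=f'$. After a gauge transformation, $E(x,y)=\varphi(x-y)$, where $\varphi$ is odd, vanishes only at $0$, and has $\varphi(1)=1$.

For the sites $(a+b,a,b,0)$ and $m=n+a+b$, relation (\ref{Riemann}) reads
\[
  \varphi(a+b)\varphi(a-b)G(m)^2=\varphi(a)^2G(m+b)G(m-b)-\varphi(b)^2G(m+a)G(m-a).
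\]
Eliminating $G$ from the equations for $(a,b)$, $(a,1)$ and $(b,1)$, we obtain Ward's recurrence
\begin{equation}
  \varphi(a+b)\varphi(a-b)=\varphi(b)^2\varphi(a+1)\varphi(a-1)-\varphi(a)^2\varphi(b+1)\varphi(b-1).
\label{Ward}
\end{equation}
As in \cite{Ward}, it implies $\varphi(n)=\sigma(n\hbar)/\sigma(\hbar)^{n^2}$. Here is a proof over $\CC$. Put $Y_1=-\varphi(2)$ and $Y_2=-\varphi(4)/\varphi(2)^4$, and define $X_1,X_2,\mu$ by
\[
  X_1-X_2=\frac{\varphi(3)}{\varphi(2)^2},\qquad \mu=\frac{Y_1+Y_2}{X_1-X_2},\qquad 2X_1+X_2=\frac{\mu^2}4 .
\]
The cubic $Y^2=4(X-X_1)^2(X-X_2)+(Y_1+\mu(X-X_1))^2$ is in Weierstrass form. Since $Y_1\ne0$, the point $(X_1,Y_1)$ is smooth, hence equals $(\wp(\hbar),\wp'(\hbar))$ for some $\hbar$. Its tangent meets the cubic again at $(X_2,-Y_2)$, so $(X_2,Y_2)=(\wp(2\hbar),\wp'(2\hbar))$. By (\ref{Weierstrass}), the sequence $\sigma(n\hbar)/\sigma(\hbar)^{n^2}$ solves (\ref{Ward}) and agrees with $\varphi$ for $1\le n\le4$. The case $b=2$ of (\ref{Ward}) gives agreement for all $n$.

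After another gauge transformation, $E(x,y)=\sigma_{x-y}$ with $\sigma_n=\sigma(n\hbar)$.

\medskip\noindent\textbf{Third step: the function of the volume.}
For the sites $(3,2,1,0)$ and $(4,2,1,0)$, relation (\ref{Riemann}) gives, for large $m$,
\begin{align}
  \sigma_1^2\,g_{m-1}g_m^2g_{m+1}&=\sigma_2^2g_m-\sigma_1\sigma_3,\label{Somos}\\
  \sigma_1\sigma_2\,g_{m-1}g_m^2g_{m+1}^2g_{m+2}&=\sigma_2\sigma_3\,g_mg_{m+1}-\sigma_1\sigma_4 .\nonumber
\end{align}
Elimination of $g_{m-1}$ and $g_{m+2}$ leaves
\[
  \sigma_2(\sigma_2^2g_m-\sigma_1\sigma_3)(\sigma_2^2g_{m+1}-\sigma_1\sigma_3)
  =\sigma_1^3\,g_mg_{m+1}(\sigma_2\sigma_3\,g_mg_{m+1}-\sigma_1\sigma_4).
\]
For $g_m\ne0$ this is an equation of degree exactly two for $g_{m+1}$.

By (\ref{Weierstrass}), every sequence $G(m)=\sigma(u+m\hbar)$ satisfies (\ref{Riemann}). For such a sequence $g_m=H(u+m\hbar)$, where $H(v)=\sigma_1^2(\wp(\hbar)-\wp(v))$ is even. So if $g_m=H(v)\ne0$, the two roots of the quadratic equation are $H(v\pm\hbar)$. This is clear for generic $v$, where these two values differ, and follows in general by continuity.

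The function $H$ omits at most one complex value, and our sequence $g_m$ is not eventually constant. Hence $g_m=H(v)$ for some large $m$ and some $v$. Changing the sign of $v$ if necessary, we also have $g_{m+1}=H(v+\hbar)$. Thus $G(m+j)=c_1c_2^j\,\sigma(v+j\hbar)$ for $j=-1,0,1,2$. Written in terms of $G$, (\ref{Somos}) is a recurrence of order four, and extends this formula to all $j\ge-1$. The factor $c_1c_2^j$ does not affect the cross ratios of (\ref{EG}). We take for $p^0$ the second function of (\ref{p0}), with $u=v-m\hbar$.

\medskip\noindent\textbf{Fourth step: descent to small partitions.}
In both cases we have found a function $p^0$ that satisfies (\ref{Plucker}), does not vanish for large $|\lambda|$, and has the same cross ratios as $p$ for large $n$.

Fix $M\ge2$. Let $\calS$ be the set of $S\in\calM_0$ that contain $\ZZ_{<-M}$; these correspond to the $(M+1)$-element subsets of $\ZZ_{\ge-M}$. Let $\calS_z$ consist of those that contain $z$. By the uniformity in the first step, there is $z_0$ such that for $z\ge z_0$ all cross ratios of $p/p^0$ within $\calS_z$ equal $1$. By Lemma \ref{lem-trivial}, $p_S/p_S^0=c_z(\rho^{(z)})^S$ on $\calS_z$.

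Comparison on $\calS_z\cap\calS_{z'}$ shows that $\rho_x^{(z)}/\rho_y^{(z)}$ is independent of $z\notin\{x,y\}$. So a single $\rho$ serves for all $z\ge z_0$. Since the sets $\calS_z$ intersect, a single $c$ serves as well.

Now let $S\in\calS$ be arbitrary. Write $S=C+x+y$ with $x>y\ge-M$, and choose $z\ge z_0$ above all elements of $S$. In relation (\ref{Plucker}) for $(z+1,z,x,y)$, the five diagrams other than $S$ lie in $\calS_z\cup\calS_{z+1}$. Both $p_S$ and $c\rho^Sp^0_S$ satisfy this relation, so they agree at $S$. As $M$ is arbitrary, $p^0$ vanishes nowhere and all cross ratios of $p/p^0$ equal $1$. Lemma \ref{lem-trivial} completes the proof.
\end{proof}

Lemmas \ref{lem-factor} and \ref{lem-core} show that an integrable weight is $c\rho^S$ times a product of two nowhere vanishing functions of the form (\ref{p0}). Conversely, each such function is the restriction to $\calM_0$ of $a_S(\bszero)$ for a factor (\ref{rational}) or (\ref{elliptic}). In the elliptic case a generic choice of $P$ makes $a_S(\bszero)$ nonzero for all charges. The model $c\rho^Sa_S\bar a_S$ satisfies (\ref{potentials}), and is integrable by Theorem \ref{thm-tau}. In view of Lemma \ref{lem-hook}, we arrive at the main result.

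\begin{theorem}\label{thm-main}
A nowhere vanishing function on the set of partitions is an integrable weight if and only if it is the product of a constant, a content product and two functions, each of which has one of the forms
\[
  \prod_{x>y}(q_x-q_y)^{d_S(x)d_S(y)},\qquad
  \frac{\sigma(u+\hbar|\lambda|)}{\prod_{\square\in\lambda}\sigma(\hbar h(\square))}.
\]
Here the $q_x$ are distinct complex numbers, $\sigma$ is a possibly degenerate Weierstrass sigma function, $\sigma(n\hbar)\neq0$ for $n\ge1$, and $\sigma(u+n\hbar)\ne0$ for $n\ge0$. The data of the two functions are independent.
\end{theorem}

\begin{remark}
Of the whole hierarchy, only the Toda equation (\ref{Toda}) was used to prove necessity. The theorem determines the undeformed weights and gives an explicit integrable deformation of each. It does not list all integrable deformations of a given weight.
\end{remark}

\subsection{Hook weights}

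Finally we specialize to weights of the same shape as (\ref{old-weight}).

\begin{corollary}
Let $K:\ZZ_{>0}\to\CC^*$. The weight $G(|\lambda|)/\prod_{\square\in\lambda}K(h(\square))$ is integrable for some $G$ if and only if, up to a factor $c_1e^{c_2n^2}$, one of the following holds.
\begin{itemize}
\item[\rm(i)] $K(n)=\sigma(n\hbar)\,\bar\sigma(n\hbar')$ for two possibly degenerate sigma functions $\sigma,\bar\sigma$ and constants $\hbar,\hbar'$.
\item[\rm(ii)] $K(n)=\varphi(n)^2$ for even $n$ and $K(n)=\varphi(n)^2+c$ for odd $n$, where $c$ is a constant and $\varphi(n)$ is $\sinh(n\alpha)$ or $n$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that the weight is integrable, and let $E,\bar E$ be the kernels of its two factors. We compare cross ratios for large $n$, using Lemma \ref{lem-hook}. The pairs $(0,1),(2,3)$ show that, for large arguments, $G$ differs from the product of the volume factors in Theorem \ref{thm-main} by the exponential of a quadratic polynomial. Lemma \ref{lem-trivial} then gives
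\begin{equation}
  E(x,y)\bar E(x,y)=v_xv_y\,e^{c(x-y)^2}K(x-y),\qquad x>y .
\label{EEK}
\end{equation}

If one kernel is elliptic, the cross ratios of the other are invariant under the shift $x\to x+1$. For a rational kernel this means that $q_x\mapsto q_{x+1}$ is a M\"obius transformation. In a suitable coordinate $q_x$ is then $e^{2\alpha x}$ or $x$, and the kernel is a gauge transform of a degenerate $\sigma((x-y)\hbar)$. This leads to (i).

If both kernels are rational, consider the isotropic vectors $V_x=v_x^{-1}(1,q_x)\otimes(1,\bar q_x)$ for the symmetric form $\det\otimes\det$ on $\CC^2\otimes\CC^2$. By (\ref{EEK}) their Gram matrix is shift invariant. Any three of them have nonzero Gram determinant, so their span is nondegenerate. Hence $V_x\mapsto V_{x+1}$ extends to an element of $O(4,\CC)$. This element acts on the isotropic quadric $\PP^1\times\PP^1$ by two M\"obius transformations, possibly followed by the interchange of the factors.

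Without the interchange, both $q_x\mapsto q_{x+1}$ and $\bar q_x\mapsto\bar q_{x+1}$ are M\"obius transformations, which again leads to (i). With it, we may take $\bar q_x=q_{x+1}$, and $q_x\mapsto q_{x+2}$ is a M\"obius transformation. In a suitable coordinate,
\[
  q_x=e^{2\alpha x+(-1)^x\beta}\qquad\text{or}\qquad q_x=x+(-1)^x\beta/2 .
\]
Then $E\bar E$ is a gauge transform of the sequence in (ii), with $c=-\sinh^2\beta$ or $c=-\beta^2$.

In every case, the quotient of $e^{c(x-y)^2}K(x-y)$ in (\ref{EEK}) by a Gaussian multiple of the listed sequence has the form $v'_xv'_y$. Such a function of $x-y$ is a constant times $(\pm1)^{x-y}$, and this is absorbed in $c_1e^{c_2n^2}$.

Conversely, the kernels just described satisfy (\ref{EEK}) for the sequences (i) and (ii). In case (ii) the $q_x$ are distinct because $K$ does not vanish. Lemmas \ref{lem-hook} and \ref{lem-trivial} and Theorem \ref{thm-main} then give an integrable weight of the required form.
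\end{proof}

\end{document}
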